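\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Power}{\mathcal P}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\pk}{\mathfrak p_\kappa}
\newcommand{\bk}{\mathfrak b_\kappa(\in^*)}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}

\begin{document}
\title{The Strength of Indestructible Ramsey Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that if $\kappa$ is Ramsey and the pseudo-intersection
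number $\pk$ exceeds $\kappa^+$, then there is a non-domestic mouse,
and hence an inner model with proper classes of Woodin cardinals and
of strong cardinals. In the absence of such a mouse, every Ramsey
cardinal $\kappa$ is destroyed by a $\kappa$-centered,
${<}\kappa$-directed closed forcing of size $\kappa^+$. In contrast,
a weakly Ramsey cardinal can satisfy $\pk>\kappa^+$ in a set forcing
extension of $L$. For the localization number, the same jump in
strength occurs between weakly compact and weakly Ramsey cardinals.
\end{abstract}
\maketitle

\section{Introduction}
A large cardinal is usually shown to survive forcing by lifting the
embeddings that characterize it. The method works for embeddings of
small models as well as for embeddings of the universe, and one of
Gitman's stated purposes in introducing the Ramsey-like cardinals
\cite{Git11} was to make it available for Ramsey cardinals. We will
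show that the indestructibility theory of Ramsey cardinals differs
sharply from that of weakly compact cardinals. A Ramsey cardinal that
survives even very mild forcing has consistency strength beyond a
proper class of Woodin cardinals.

We use the terminology of \cite{Git11}. A \emph{weak $\kappa$-model}
is a transitive model of ${\rm ZFC}^-$ that has size $\kappa$ and has
$\kappa$ as an element.\footnote{We take ${\rm ZFC}^-$ to include
Collection and the well-ordering principle. Targets of embeddings are
transitive.} It is a \emph{$\kappa$-model} if it is closed under
${<}\kappa$-sequences. An embedding $j:M\to N$ with critical point
$\kappa$ is \emph{$\kappa$-powerset preserving} if
$\Power(\kappa)^M=\Power(\kappa)^N$. An inaccessible $\kappa$ is
weakly compact when each of its subsets lies in a weak $\kappa$-model
that has an embedding with critical point $\kappa$. Asking for
$\kappa$-powerset preservation gives the \emph{weakly Ramsey}
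cardinals. Asking also that the derived ultrafilter be countably
complete gives the Ramsey cardinals, by work of Mitchell and Dodd
\cite[Theorem 1.3]{Git11}.

Let us recall what is known about indestructibility at the two ends
of this scale.
\begin{theorem}\label{th:known}
$\,$
\begin{itemize}
\item[(1)] \emph{(Johnstone \cite{Joh08})} If $\kappa$ is strongly
unfoldable, then there is a forcing extension in which its weak
compactness is indestructible by all ${<}\kappa$-closed
$\kappa^+$-c.c.\ forcing.
\item[(2)] \emph{(Gitman and Johnstone \cite{GJ22})} If $\kappa$ is
Ramsey, then there is a forcing extension in which its Ramseyness is
indestructible by $\Add(\kappa,\theta)$ for every $\theta$.
\end{itemize}
\end{theorem}
Strongly unfoldable cardinals are consistent with $V=L$. So one might
expect (1) to have an analogue for Ramsey cardinals from a hypothesis
slightly above a Ramsey cardinal. We test this expectation on two
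cardinal characteristics, both of which can be increased by
${<}\kappa$-closed $\kappa^+$-c.c.\ forcing. Let $\kappa$ be
inaccessible.
\begin{definition}
A family $\mathcal F$ of subsets of a set of size $\kappa$ has the
\emph{strong intersection property} if any fewer than $\kappa$ of its
members have an intersection of size $\kappa$. A
\emph{pseudo-intersection} of $\mathcal F$ is a subset $B$ of size
$\kappa$ such that $|B\setminus X|<\kappa$ for all $X\in\mathcal F$.
The cardinal $\pk$ is the least size of a family that has the strong
intersection property and no pseudo-intersection.
\end{definition}
\begin{definition}
A \emph{slalom} is a function $\varphi:\kappa\to V_\kappa$ with
$|\varphi(\alpha)|\leq|\alpha|$ for all $\alpha$. It \emph{captures}
$f:\kappa\to V_\kappa$ if $f(\alpha)\in\varphi(\alpha)$ for all
sufficiently large $\alpha$. The \emph{localization number} $\bk$ is
the least size of a family of functions that no single slalom
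captures \cite{BBFM18}.
\end{definition}
Both cardinals are at least $\kappa^+$. The inequality $\pk>\kappa^+$
is the counterpart at $\kappa$ of Martin's Axiom for
$\sigma$-centered posets and $\aleph_1$ dense sets.

Our lower bound is the existence of a \emph{non-domestic mouse}
\cite{ANS01}. Such a mouse yields an inner model with a proper class
of Woodin cardinals and a proper class of strong cardinals, and it
implies the consistency of ${\rm ZF}+{\rm AD}_{\mathbb R}$. The
results of the paper are collected in the following theorem.
\begin{theorem}\label{th:main}
$\,$
\begin{itemize}
\item[(1)] If $\kappa$ is Ramsey and $\pk>\kappa^+$, then there is a
non-domestic mouse.
\item[(2)] If $\kappa$ is weakly Ramsey, or merely weakly ineffable,
and $\bk>\kappa^+$, then there is a non-domestic mouse.
\item[(3)] Suppose there is no non-domestic mouse. Then every Ramsey
cardinal $\kappa$ ceases to be Ramsey after some $\kappa$-centered,
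${<}\kappa$-directed closed forcing of size $\kappa^+$. Every weakly
ineffable cardinal $\kappa$ ceases to be weakly ineffable after some
${<}\kappa$-closed $\kappa^+$-c.c.\ forcing.
\item[(4)] If there is a remarkable cardinal, then some set forcing
extension of $L$ has a weakly Ramsey cardinal $\kappa$ with
$\pk>\kappa^+$.
\item[(5)] If the {\rm GCH} holds and $\kappa$ is
$\kappa^+$-supercompact, then in some forcing extension $\kappa$ is
Ramsey and $\pk=\bk=\kappa^{++}$.
\end{itemize}
\end{theorem}
Part (2) is proved in Section \ref{sec:stack}, the central parts (1)
and (3) in Section \ref{sec:ramsey}, and parts (4) and (5) in Section
\ref{sec:upper}. Part (5) uses standard methods and is included to
bound the strength from above. We do not obtain an equiconsistency.
The size $\kappa^+$ in (3) is optimal by Theorem \ref{th:known}(2),
because an atomless ${<}\kappa$-closed poset of size $\kappa$ is
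equivalent to $\Add(\kappa,1)$.

The table below records the consistency strengths. Its first column
comes from Theorem \ref{th:known}(1). Each of the two conditions that
separate Ramsey embeddings from weakly compact embeddings is
responsible for one jump.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
 & weakly compact & weakly Ramsey & Ramsey\\ \hline
$\pk>\kappa^+$ & below $0^\#$ & below $0^\#$ &
above ${\rm AD}_{\mathbb R}$\\
$\bk>\kappa^+$ & below $0^\#$ & above ${\rm AD}_{\mathbb R}$ &
above ${\rm AD}_{\mathbb R}$
\end{tabular}
\end{center}

The closest earlier result to (1) is due to Benhamou and Goldberg
\cite{BG25}. From a \emph{measurable} $\kappa$ whose tower number
$\mathfrak t_\kappa$ exceeds $\kappa^+$, they obtain an inner model
with a $\mu$-measurable cardinal, which is weaker than a
$(\kappa+2)$-strong cardinal. Since $\mathfrak t_\kappa>\kappa^+$ and
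$\pk>\kappa^+$ are equivalent for inaccessible $\kappa$ (see
\cite{FMSS22}), part (1) weakens their hypothesis and strengthens
their conclusion. At a measurable cardinal one can also argue through
the extension of filters to complete ultrafilters, which is known to
conflict with square principles \cite{Hay19}. That route is not
available at a Ramsey cardinal, whose ultrafilters measure only
$\kappa$ many sets. Localization numbers at measurable cardinals are
studied in \cite{BS25}.

All the inner model theory we use is due to Jensen, Schimmerling,
Schindler and Steel \cite{JSSS09}. They obtained the same lower bound
from a weakly compact $\kappa$ that survives the \emph{collapse} of
$\kappa^+$. Hayut and M\"uller \cite{HM23} used their stack of mice
to build trees with exactly $\kappa^+$ branches, and we use it in a
similar way. The main new ingredient is Theorem \ref{th:core}, a
combinatorial theorem of ZFC about Ramsey embeddings.

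\section{Ramsey-like embeddings and wide sets}\label{sec:prelim}
In this section we put Ramsey embeddings into a convenient form,
isolate the consequence of powerset preservation that we need, and
describe two posets.

By \cite[Propositions 2.6 and 2.8]{Git11}, $\kappa$ is Ramsey exactly
when every subset of $\kappa$ lies in a weak $\kappa$-model $M$ that
has a weakly amenable, countably complete $M$-ultrafilter $U$, and the
ultrapower by such a $U$ is $\kappa$-powerset preserving. Weak
amenability says that $U\cap Y\in M$ whenever $Y$ has size $\kappa$
in $M$. Countable completeness says that any countably many members
of $U$ have a common element. Since $U$ contains the final segments
of $\kappa$, they then have arbitrarily large common elements.

The next lemma is a standard refinement (compare \cite{GJ22}).
\begin{lemma}\label{le:special}
Suppose $\kappa$ is Ramsey and $a\in H_{\kappa^+}$. Then there are a
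weak $\kappa$-model $M$ with $a,V_\kappa\in M$ and a
$\kappa$-powerset preserving ultrapower $j:M\to N$ by a countably
complete $M$-ultrafilter such that
$\Power(\kappa)^M=\bigcup_{n<\omega}Y_n$, where each $Y_n$ belongs to
$N$ and has size $\kappa$ there.
\end{lemma}
\begin{proof}
Take $M'$ and $U'$ as above such that $M'$ contains a subset of
$\kappa$ coding $a$ and $V_\kappa$. Let $H$ be the $H_{\kappa^+}$ of
$M'$. It is also the $H_{\kappa^+}$ of the ultrapower, where it is a
set. Applying the L\"owenheim--Skolem theorem in the ultrapower and
using weak amenability, choose transitive $M_n\prec H$ with
$M_n\in H$, such that $a,V_\kappa\in M_0$ and
$M_n,U'\cap M_n\in M_{n+1}$. Let $M=\bigcup_nM_n\prec H$. Every
element of $M$ is a subset of some $M_n$, so $U'\cap M$ is a weakly
amenable $M$-ultrafilter. It is still countably complete. Let $j$ be
its ultrapower map and let $Y_n=\Power(\kappa)\cap M_n$.
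\end{proof}

\begin{definition}
Suppose $\kappa$ is inaccessible and $R\subseteq V_\kappa$. For
$\alpha\leq\kappa$, let
\[
[R]_\alpha=\{X\subseteq\alpha\mid X\cap\gamma\in R\text{ for all }
\gamma<\alpha\}.
\]
The members of $[R]_\kappa$ are the \emph{branches} of $R$. We call
$R$ \emph{wide} if $|[R]_\alpha|>\alpha$ for every weakly compact
$\alpha<\kappa$.
\end{definition}

\begin{lemma}\label{le:wide}
Suppose $R\subseteq V_\kappa$ is wide and $j:M\to N$ is
$\kappa$-powerset preserving, with $R,V_\kappa\in M$. Then
$[R]_\kappa\cap M$ belongs to $N$ and has size greater than $\kappa$
there.
\end{lemma}
\begin{proof}
The cardinal $\kappa$ is inaccessible in $N$. If $T\in N$ is a
$\kappa$-tree with underlying set $\kappa$, then $T\in M$, and a node
on level $\kappa$ of $j(T)$ determines a cofinal branch of $T$ in
$N$. So $\kappa$ is weakly compact in $N$. Wideness is a first-order
property of $\la V_\kappa,\in,R\ra$, so $N$ satisfies
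$|[j(R)]_\kappa|>\kappa$. Since $j(R)\cap V_\kappa=R$ and
$\Power(\kappa)^N=\Power(\kappa)^M$, the set $[j(R)]_\kappa$ of $N$
is $[R]_\kappa\cap M$.
\end{proof}

Recall that $\kappa$ is \emph{weakly ineffable} if for every list of
sets $A_\alpha\subseteq\alpha$, for $\alpha<\kappa$, some
$A\subseteq\kappa$ satisfies $A\cap\alpha=A_\alpha$ for unboundedly
many $\alpha$. Weakly Ramsey cardinals are weakly ineffable
\cite[Theorem 3.3]{Git11}, and weakly ineffable cardinals are weakly
compact. By a theorem of Baumgartner \cite{Bau75}, one may always
require the unboundedly many $\alpha$ to be weakly
compact.\footnote{The ordinals below $\kappa$ that are not weakly
compact do not form a subtle set, so they carry a list that no $A$
matches unboundedly often.}

\begin{proposition}\label{prop:slalom}
If $\kappa$ is weakly ineffable and $R\subseteq V_\kappa$ is wide,
then no slalom captures all the functions $\alpha\mapsto X\cap\alpha$
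for $X\in[R]_\kappa$.
\end{proposition}
\begin{proof}
Given a slalom $\varphi$, choose
$A_\alpha\in[R]_\alpha\setminus\varphi(\alpha)$ for each weakly
compact $\alpha<\kappa$. Let $A$ satisfy $A\cap\alpha=A_\alpha$ for
unboundedly many such $\alpha$. Then $A$ is a branch of $R$, and
$\varphi$ does not capture $\alpha\mapsto A\cap\alpha$.
\end{proof}

We turn to the posets. Let $\la A_i\mid i<\kappa^+\ra$ be a family of
subsets of $\kappa$ with the strong intersection property. Its
\emph{Mathias forcing} consists of pairs $(s,E)$ with
$s\in2^{<\kappa}$ and $E\in[\kappa^+]^{<\kappa}$. We put
$(s',E')\leq(s,E)$ if $s'\supseteq s$, $E'\supseteq E$, and every
$\xi\notin\dom s$ with $s'(\xi)=1$ lies in $\bigcap_{i\in E}A_i$. This
poset has size $\kappa^+$, is ${<}\kappa$-directed closed, and adds a
pseudo-intersection. It is \emph{$\kappa$-centered}: there are
$\kappa$ many stems $s$, and any fewer than $\kappa$ conditions with
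the same stem have a common extension.

\emph{Localization forcing} \cite{BBFM18} consists of pairs
$(\sigma,E)$, where $\sigma$ is the restriction of a slalom to an
infinite ordinal $\gamma<\kappa$ and $E$ is a set of at most
$|\gamma|$ functions from $\kappa$ to $V_\kappa$. We put
$(\sigma',E')<(\sigma,E)$ if $\sigma'\supsetneq\sigma$,
$E'\supseteq E$, and $f(\alpha)\in\sigma'(\alpha)$ for all $f\in E$
and $\alpha\in\dom\sigma'\setminus\dom\sigma$. Because we require
proper extensions to lengthen the stem, the union of a descending
sequence of length less than $\kappa$ is a condition. So the poset is
${<}\kappa$-closed. Two conditions with the same stem are compatible,
so it is $\kappa^+$-c.c. The generic slalom captures every ground
model function.

\section{The Stack of Mice}\label{sec:stack}
In this section we show that, in the absence of a non-domestic mouse,
there is a wide set with only $\kappa^+$ branches. This is the only
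place where inner model theory enters.

We follow the conventions of \cite{JSSS09}. In particular, a
\emph{mouse} is a premouse such that the countable premice that embed
into it sufficiently elementarily are $(\omega_1+1)$-iterable. Suppose
$P$ is a mouse of inaccessible height $\alpha$. The sound mice that
end-extend $P$ and have ultimate projectum $\alpha$ are linearly
ordered by end-extension.\footnote{See \cite[Section 3]{JSSS09}. The
statement there concerns $P=K^c\|\alpha$, but its proof uses only the
condensation lemma and the regularity of $\alpha$.} Their union is
the \emph{stack} $S(P)$. Each of them has size $\alpha$, so $S(P)$
has height at most $\alpha^+$.

\begin{theorem}[\cite{ANS01}, \cite{JSSS09}]\label{th:jsss}
Suppose there is no non-domestic mouse. Then the model $K^c$ exists,
its initial segments are mice, and for every weakly compact $\alpha$:
\begin{itemize}
\item[(1)] the stack $S(K^c\|\alpha)$ has height $\alpha^+$,
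\item[(2)] $\square_\alpha$ holds.
\end{itemize}
\end{theorem}
Statement (1) is the weak covering theorem for the stack at weakly
compact cardinals (see also \cite[Section 4]{HM23}). For (2), the
main theorem of \cite{JSSS09} says that $\square(\alpha)$ and
$\square_\alpha$ cannot both fail at a countably closed regular
$\alpha\geq\aleph_3$, and $\square(\alpha)$ fails when $\alpha$ is
weakly compact.

\begin{lemma}\label{le:branches}
If $\alpha$ is weakly compact and $P$ is a mouse of height $\alpha$,
then $[P]_\alpha=\Power(\alpha)\cap S(P)$.
\end{lemma}
\begin{proof}
By acceptability, every bounded subset of $\alpha$ in $S(P)$ lies in
$P$. This gives the inclusion from right to left.

Conversely, let $X\in[P]_\alpha$. Take an elementary $j:M\to N$ with
critical point $\alpha$, where $M$ and $N$ are $\alpha$-models and
$X,P\in M$. Both models contain $V_\alpha$ and are closed under
countable sequences, so they are correct about which of their
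elements are mice. Thus $j(P)$ is a mouse. It end-extends $P$ and has
the same bounded subsets of $\alpha$ as $P$. By elementarity,
$X=j(X)\cap\alpha\in j(P)$. By acceptability, $X$ belongs to a proper
initial segment $Q$ of $j(P)$ that extends $P$ and has ultimate
projectum at most $\alpha$. This $Q$ is a sound mouse. Its projectum
is exactly $\alpha$, since otherwise $j(P)$ would have a bounded
subset of $\alpha$ outside $P$. So $X\in S(P)$.
\end{proof}

\begin{proposition}\label{prop:stack}
Suppose there is no non-domestic mouse and $\kappa$ is weakly compact.
Then there is a wide $R\subseteq V_\kappa$ with exactly $\kappa^+$
branches. Moreover, $R$ has no new branches in any
${<}\kappa$-closed, $\kappa^+$-preserving forcing extension in which
$\kappa$ is weakly compact.
\end{proposition}
\begin{proof}
Let $R$ be the universe of $P=K^c\|\kappa$. If $\alpha\leq\kappa$ is
weakly compact, then $[R]_\alpha=[K^c\|\alpha]_\alpha$ by
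acceptability, and this set has size $\alpha^+$ by Lemma
\ref{le:branches} and Theorem \ref{th:jsss}(1).

Let $V[G]$ be an extension as in the statement. It has the same
$V_\kappa$ and no new countable sequences, so mice of $V$ remain mice.
Hence $S(P)^V$ is an initial segment of $S(P)^{V[G]}$. The former
already has height $\kappa^+$, so the two are equal. Now apply Lemma
\ref{le:branches} in $V[G]$.
\end{proof}

Propositions \ref{prop:slalom} and \ref{prop:stack} together prove
Theorem \ref{th:main}(2). They also prove the second assertion of
Theorem \ref{th:main}(3). Indeed, if $\kappa$ remained weakly
ineffable after localization forcing, then $R$ would still be wide
and all its branches would lie in $V$. The generic slalom would then
contradict Proposition \ref{prop:slalom}.

\section{Ramsey Cardinals}\label{sec:ramsey}
In this section we construct a family of size $\kappa^+$ that can
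have no pseudo-intersection while $\kappa$ is Ramsey. The idea is as
follows. The branches of a wide set that lie in a model $M$ from
Lemma \ref{le:special} will be indexed within an ordinal $\nu$ of
countable cofinality. By Lemma \ref{le:wide}, the target model $N$
cannot collect cofinally many of them into a small set. From a
pseudo-intersection we will get a coherent sequence in $N$ that does
exactly this. Playing an embedding against a square sequence goes
back to Solovay. Here the square sequence is not in the domain of the
embedding, and countable completeness takes the place of elementarity.

Let $\kappa$ be inaccessible and assume $\square_\kappa$. Fix the
following data:
\begin{itemize}
\item distinct sets $x_\beta\subseteq\kappa$, for $\beta<\kappa^+$;
\item sets $y_\beta\subseteq\kappa\times\kappa$ such that the sections
$\{\zeta\mid(\xi,\zeta)\in y_\beta\}$, for $\xi<\kappa$, are precisely
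the sets $x_\gamma$ with $\gamma\leq\beta$;
\item a $\square_\kappa$-sequence
$\la C_\nu\mid\nu<\kappa^+\text{ limit}\ra$.
\end{itemize}
Thus $C_\nu$ is club in $\nu$, it has order type at most $\kappa$, and
$C_\mu=C_\nu\cap\mu$ for every limit point $\mu<\nu$ of $C_\nu$. If
$\nu$ has countable cofinality, then $C_\nu$ has order type less than
$\kappa$.

\begin{definition}
An \emph{approximation} $t$ consists of ordinals
$\delta^t,\theta^t<\kappa$ together with
\begin{itemize}
\item[(1)] distinct sets $z^t_\eta\subseteq\delta^t$, for
$\eta\leq\theta^t$,
\item[(2)] sets $w^t_\eta\subseteq\delta^t\times\delta^t$, for
$\eta\leq\theta^t$,
\item[(3)] clubs $D^t_\eta\subseteq\eta$, for limit
$\eta\leq\theta^t$, such that $D^t_\zeta=D^t_\eta\cap\zeta$ whenever
$\zeta<\eta$ is a limit point of $D^t_\eta$.
\end{itemize}
For $\beta<\kappa^+$, we write $\beta^t$ for the unique $\eta$ with
$z^t_\eta=x_\beta\cap\delta^t$, if there is one.
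\end{definition}
The approximations form a subset of $V_\kappa$ of size $\kappa$.
Consider the following requirements on an approximation $t$. Each
includes the demand that the ordinals it mentions be defined.
\begin{itemize}
\item[$(a_\xi)$] $\delta^t>\xi$. Here $\xi<\kappa$.
\item[$(b_\beta)$]
$w^t_{\beta^t}=y_\beta\cap(\delta^t\times\delta^t)$. Here
$\beta<\kappa^+$.
\item[$(c_{\beta\gamma})$] $\beta^t<\gamma^t$. Here
$\beta<\gamma<\kappa^+$.
\item[$(d_\nu)$] $\nu^t$ is a limit ordinal, and
$\gamma\mapsto\gamma^t$ is an order isomorphism from $C_\nu$ onto
$D^t_{\nu^t}$. Here $\nu<\kappa^+$ has cofinality $\omega$.
\end{itemize}
For each requirement take the set of approximations that meet it, and
let $\mathcal F$ be the family of these sets. Then
$|\mathcal F|\leq\kappa^+$.

\begin{lemma}\label{le:sip}
The family $\mathcal F$ has the strong intersection property.
\end{lemma}
\begin{proof}
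Because of the requirements $(a_\xi)$, it is enough to meet any fewer
than $\kappa$ requirements by a single approximation. Let
$\mu<\kappa^+$ be above all their indices. Choose
$X\prec H_{\kappa^{++}}$ of size less than $\kappa$ that contains
these indices, $\mu$, and our three sequences, and such that
$\delta=X\cap\kappa$ is an ordinal. Let $\sigma$ be the transitive
collapse of $X$. Put $\delta^t=\delta$ and $\theta^t=\sigma(\mu)$, and
for $\beta\in X\cap(\mu+1)$ put
\[
z^t_{\sigma(\beta)}=\sigma(x_\beta)=x_\beta\cap\delta,\qquad
w^t_{\sigma(\beta)}=\sigma(y_\beta)=y_\beta\cap(\delta\times\delta).
\]
If $\beta$ is a limit, put $D^t_{\sigma(\beta)}=\sigma(C_\beta)$. By
elementarity $t$ is an approximation, and $\beta^t=\sigma(\beta)$ for
$\beta\in X\cap(\mu+1)$. So the given requirements of the first three
kinds are met. If $\nu\in X\cap\mu$ has cofinality $\omega$, then
$C_\nu$ has order type less than $\delta$. Hence $C_\nu\subseteq X$
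and $\sigma(C_\nu)=\sigma''C_\nu$, which gives $(d_\nu)$.
\end{proof}

\begin{theorem}\label{th:core}
Suppose $R\subseteq V_\kappa$ is wide and
$[R]_\kappa\subseteq\{x_\beta\mid\beta<\kappa^+\}$. If $\mathcal F$
has a pseudo-intersection, then $\kappa$ is not Ramsey.
\end{theorem}
\begin{proof}
Let $B$ be a pseudo-intersection. The ordinals $\delta^t$ for $t\in B$
are unbounded in $\kappa$, and each requirement is met by all $t\in B$
with $\delta^t$ sufficiently large. Suppose that $\kappa$ is Ramsey.
Take $j:M\to N$ and $\la Y_n\mid n<\omega\ra$ as in Lemma
\ref{le:special}, with $R,B\in M$, and let $U$ be the ultrafilter.
Note that $B=j(B)\cap V_\kappa\in N$.

For $x\subseteq\kappa$, let $y(x)$ be the set of all
$a\in\kappa\times\kappa$ with the following property: for every
$t\in B$ with $\delta^t$ sufficiently large, there is
$\eta\leq\theta^t$ such that $z^t_\eta=x\cap\delta^t$ and
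$a\in w^t_\eta$. This definition uses only the parameter $B$ and is
absolute for $M$ and $N$. By $(b_\beta)$, we have
$y(x_\beta)=y_\beta$. So if $x_\beta\in M$, then $x_\gamma\in M$ for
all $\gamma\leq\beta$. Thus
\[
\nu=\{\beta<\kappa^+\mid x_\beta\in M\}
\]
is an ordinal, and $\nu<\kappa^+$ because $|M|=\kappa$.

\begin{sublemma}\label{sub:bounded}
Suppose $Y\in N$ is a subset of $\Power(\kappa)$ that has size at most
$\kappa$ in $N$. Then there is $\gamma<\nu$ such that $\beta<\gamma$
whenever $x_\beta\in Y$.
\end{sublemma}
\begin{proof}
Let $Y'$ be the set of all sections of the sets $y(x)$ for $x\in Y$.
Then $Y'\in N$, and $Y'$ has size at most $\kappa$ there. By Lemma
\ref{le:wide}, some member of $[R]_\kappa\cap M$ is not in $Y'$. It is
$x_\gamma$ for some $\gamma<\nu$. If we had $x_\beta\in Y$ with
$\gamma\leq\beta$, then $x_\gamma$ would be a section of $y(x_\beta)$
and so would be in $Y'$.
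\end{proof}

Applied to the empty set and to singletons, Lemma \ref{sub:bounded}
shows that $\nu$ is a nonzero limit ordinal. Applied to the sets
$Y_n$, it shows that $\nu$ has cofinality $\omega$. So $C_\nu$ has
some order type $\tau<\kappa$, and $(d_\nu)$ is one of our
requirements.

Choose in $M$ a sequence $\la t_\alpha\mid\alpha<\kappa\ra$ of members
of $B$ with $\delta^{t_\alpha}>\alpha$. Let $t^*\in N$ be the
$\kappa$-th term of its image under $j$. For $\beta<\nu$, let
$h_\beta(\alpha)=\beta^{t_\alpha}$ if this is defined, and
$h_\beta(\alpha)=0$ otherwise. The function $h_\beta$ belongs to $M$,
because $x_\beta$ does. Put
\[
\pi(\beta)=j(h_\beta)(\kappa)\leq\theta^{t^*}.
\]
By the requirements $(c_{\beta\gamma})$, the map $\pi$ is strictly
increasing on $\nu$. For all sufficiently large $\alpha$ we have
$z^{t_\alpha}_{h_\beta(\alpha)}\cap\alpha=x_\beta\cap\alpha$, and
therefore
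\begin{equation}\label{eq:decode}
z^{t^*}_{\pi(\beta)}\cap\kappa=x_\beta\qquad\text{for all }\beta<\nu.
\end{equation}
Let $\nu^*=\sup\pi''\nu$. This is a limit ordinal and
$\nu^*\leq\theta^{t^*}$, so $D=D^{t^*}_{\nu^*}$ is defined and belongs
to $N$. Let $E\in N$ consist of the first $\tau$ elements of $D$, or
of all of $D$ if its order type is less than $\tau$.

Both $\pi''C_\nu$ and $D$ are cofinal in $\nu^*$. Working in $V$, we
can therefore choose an increasing sequence
$\la\beta_k\mid k<\omega\ra$ from $C_\nu$ that is cofinal in $\nu$,
and ordinals $\eta_k\in D$, such that
$\pi(\beta_k)<\eta_k<\pi(\beta_{k+1})$ for all $k$.

\begin{sublemma}\label{sub:ladder}
For every $m<\omega$, we have $\pi(\beta_m)\in E$.
\end{sublemma}
\begin{proof}
Choose functions $g,g_k\in M$ with $j(g)(\kappa)=\nu^*$ and
$j(g_k)(\kappa)=\eta_k$. For each $k$, the set of $\alpha$ such that
$g(\alpha)\leq\theta^{t_\alpha}$ is a limit ordinal and
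\begin{equation}\label{eq:interleave}
g_k(\alpha)\in D^{t_\alpha}_{g(\alpha)},\qquad
h_{\beta_k}(\alpha)<g_k(\alpha)<h_{\beta_{k+1}}(\alpha)
\end{equation}
belongs to $U$. Suppose $\pi(\beta_m)\notin E$. Since $j(\tau)=\tau$,
the ultrafilter $U$ also contains the set of $\alpha$ such that
\begin{equation}\label{eq:bad}
h_{\beta_m}(\alpha)\text{ is not among the first $\tau$ elements of }
D^{t_\alpha}_{g(\alpha)}.
\end{equation}
By countable completeness, there is $\alpha$ in all these sets that is
so large that $t=t_\alpha$ meets $(d_\nu)$.

By $(d_\nu)$, the club $D^t_{\nu^t}$ has order type $\tau$, and the
ordinals $h_{\beta_k}(\alpha)=\beta_k^t$ form a cofinal subset of it.
So \eqref{eq:interleave} gives $\nu^t=\sup_kg_k(\alpha)$. Hence
$\nu^t$ is either $g(\alpha)$ or a limit point of $D^t_{g(\alpha)}$
below $g(\alpha)$. In both cases $D^t_{\nu^t}$ is an initial segment
of $D^t_{g(\alpha)}$. This initial segment has order type $\tau$ and
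contains $h_{\beta_m}(\alpha)$, which contradicts \eqref{eq:bad}.
\end{proof}

Finally, let $Y=\{z^{t^*}_\eta\cap\kappa\mid\eta\in E\}$. This set
belongs to $N$ and has size less than $\kappa$ there. By Lemma
\ref{sub:ladder} and \eqref{eq:decode}, it contains $x_{\beta_m}$ for
every $m$. The ordinals $\beta_m$ are cofinal in $\nu$, so this
contradicts Lemma \ref{sub:bounded}.
\end{proof}

\begin{theorem}\label{th:destroy}
Suppose there is no non-domestic mouse and $\kappa$ is Ramsey. Then
$\pk=\kappa^+$, and there is a Mathias forcing of size $\kappa^+$
after which $\kappa$ is not Ramsey.
\end{theorem}
\begin{proof}
By Theorem \ref{th:jsss}(2), $\square_\kappa$ holds. Let $R$ be given
by Proposition \ref{prop:stack}, let
$\la x_\beta\mid\beta<\kappa^+\ra$ enumerate its branches, and form
$\mathcal F$. By Lemma \ref{le:sip} and Theorem \ref{th:core}, the
family $\mathcal F$ witnesses $\pk=\kappa^+$.

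Identify the set of approximations with $\kappa$, and let $G$ be
generic for the Mathias forcing of $\mathcal F$. The extension $V[G]$
has the same $V_\kappa$ and the same cofinalities. So $R$ is still
wide, and the same data define the same family $\mathcal F$, which
now has a pseudo-intersection. If $\kappa$ were Ramsey in $V[G]$, then
$R$ would have no new branches by Proposition \ref{prop:stack}. This
would contradict Theorem \ref{th:core} in $V[G]$.
\end{proof}
This completes the proof of Theorem \ref{th:main}(1) and (3). The same
forcing of course destroys any property of $\kappa$ that implies
Ramseyness, such as being strongly Ramsey, super Ramsey or measurable.

Theorem \ref{th:core} also restricts preparatory forcing over ground
models with much larger cardinals.
\begin{corollary}
Suppose $2^\kappa=\kappa^+$ and $\square_\kappa$ hold. Let $V[G]$ be a
cardinal preserving extension in which every subset of $\kappa$ whose
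proper initial segments all lie in $V$ is itself in $V$. If $\kappa$
is Ramsey in $V[G]$, then $\pk=\kappa^+$ in $V[G]$.
\end{corollary}
\begin{proof}
In $V[G]$, the principle $\square_\kappa$ still holds, and the ground
model's $V_\kappa$ is a wide set with $\kappa^+$ branches. Apply Lemma
\ref{le:sip} and Theorem \ref{th:core}.
\end{proof}

\section{Weakly Ramsey Cardinals and Upper Bounds}\label{sec:upper}
Countable completeness was used in Lemma \ref{sub:ladder}. We now show
that it cannot be dispensed with.

Let $\alpha$ be inaccessible. A \emph{Mathias iteration at $\alpha$}
of length $\beta$ is given by posets $\Q_\gamma$ for
$\gamma\leq\beta$, together with nice $\Q_\gamma$-names
$\dot A_{\gamma,i}$ for subsets of $\alpha$, for $\gamma<\beta$ and
$i<\alpha^+$. For each $\gamma$, the family
$\{\dot A_{\gamma,i}\mid i<\alpha^+\}$ must be forced to have the
strong intersection property. A condition in $\Q_\gamma$ is any
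function $p$ with $\dom p\in[\gamma]^{<\alpha}$ whose values are pairs
$(s,E)\in2^{<\alpha}\times[\alpha^+]^{<\alpha}$. We put $p'\leq p$ if
$\dom p'\supseteq\dom p$ and, whenever $p(\zeta)=(s,E)$ and
$p'(\zeta)=(s',E')$, we have $s'\supseteq s$, $E'\supseteq E$, and
\[
p'\restrict\zeta\Vdash\xi\in\dot A_{\zeta,i}\qquad
\text{for all $i\in E$ and all $\xi\notin\dom s$ with $s'(\xi)=1$.}
\]
This is the usual dense part of the ${<}\alpha$-support iteration.
Taking unions shows that it is ${<}\alpha$-closed. Conditions that
have the same stems on their common domain are compatible, so it is
$\alpha^+$-c.c.\ by the $\Delta$-system lemma. If the GCH holds at
$\alpha$ and $\alpha^+$, then bookkeeping gives a Mathias iteration of
length $\alpha^{++}$ that forces $\mathfrak p_\alpha=\alpha^{++}$.

A cardinal $\lambda$ is \emph{remarkable} if for every $\eta>\lambda$
there is $\bar\eta<\lambda$ such that some set forcing extension has
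an elementary $j:V_{\bar\eta}\to V_\eta$ that sends its critical point
to $\lambda$. This notion is due to Schindler. It is downward absolute
to $L$, and if $0^\#$ exists then $L$ has remarkable cardinals (see
\cite{GS18}). The proof below uses Hamkins' lottery sums \cite{Ham00}
and lifts a generic embedding, as in \cite{CG15}. Its last step is the
tree argument of \cite{GW11}. The point is to find one master
condition that works for all possible values of the generic embedding.

\begin{theorem}\label{th:weak}
If the {\rm GCH} holds and there is a remarkable cardinal, then some
set forcing extension has a weakly Ramsey cardinal $\kappa$ with
$\pk=\kappa^{++}$.
\end{theorem}
\begin{proof}
Let $\lambda$ be remarkable. Restricting an embedding given by the
definition, we find $\kappa<\lambda$ such that some forcing extension
has an elementary $j:H\to H'$ with critical point $\kappa$ and
$j(\kappa)=\lambda$, where $H=H_{\kappa^{++}}$ and
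$H'=H_{\lambda^{++}}$. Both $\kappa$ and $\lambda$ are Mahlo. The
existence of such an embedding is absolute once $H$ is countable, so
we may fix a $\Col(\omega,H)$-name for one. Let $X\in V$ be the set of
all elements of $H'$ that some condition forces to be in its range.
Then $|X|\leq\kappa^{++}<\lambda$.

Let $\PP_\lambda$ be the Easton support iteration that forces, at each
Mahlo $\alpha<\lambda$, with the lottery sum of all Mathias iterations
at $\alpha$ of length less than $\alpha^{++}$. It is forced that
$j(\PP_\kappa)=\PP_\lambda$. Let $G\subseteq\PP_\kappa$ be generic.
Over $V[G]$, let $g$ be generic for a Mathias iteration
$\Q_{\kappa^{++}}$ at $\kappa$ that forces $\pk=\kappa^{++}$. Write
$g_\gamma=g\cap\Q_\gamma$, and let $s_\gamma\in2^\kappa$ be the union
of the stems at coordinate $\gamma$. We show that $\kappa$ is weakly
Ramsey in $V[G][g]$.

Fix $A\subseteq\kappa$ in $V[G][g]$, and choose $\beta<\kappa^{++}$
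with $A\in W=V[G][g_\beta]$. Let $\dot\Q\in H$ be a name for the
iteration up to $\beta$, forced to be a Mathias iteration of length
$\beta$. Let $\vec u=\la u_\gamma\mid\gamma<\beta\ra\in V$ be a
sequence of distinct subsets of $\kappa$. Choose $c\in\Col(\omega,H)$
deciding $j(\dot\Q)$ and $j(\vec u)$, with values $\dot\Q'$ and
$\la u'_\zeta\mid\zeta<\beta'\ra$.

Force over $W$ to extend $G*g_\beta$ to a generic
$G'\subseteq\PP_\lambda$ whose lottery at stage $\kappa$ selects
$\Q_\beta$. In $V[G']$, the name $\dot\Q'$ gives a Mathias iteration
$\Q'$ at $\lambda$. Define $q$ by
\[
q(\zeta)=(s_\gamma,\,X\cap\lambda^+)\qquad\text{whenever }
\zeta\in X\cap\beta',\ \gamma<\beta\text{ and }
u'_\zeta\cap\kappa=u_\gamma.
\]
This is well defined because the $u_\gamma$ are distinct, and
$q\in\Q'$ because $|X|<\lambda$. Let $g'\subseteq\Q'$ be generic with
$q\in g'$, and put $W'=V[G'][g']$. Let $K\subseteq\Col(\omega,H)$ be
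$W'$-generic with $c\in K$, and let $j$ be the resulting embedding.
Since $j''G\subseteq G'$, it lifts in $W'[K]$ to $j:H[G]\to H'[G']$.

\begin{sublemma}
For all $\gamma\leq\beta$ and $p\in g_\gamma$, we have
$q\restrict j(\gamma)\leq j(p)$.
\end{sublemma}
\begin{proof}
We use induction on $\gamma$. The domain of $j(p)$ is $j''\dom p$. Let
$\zeta\in\dom p$ and $p(\zeta)=(s,E)$, so that
$j(p)(j(\zeta))=(s,j''E)$. We have $j(\zeta)\in X$ and
$u'_{j(\zeta)}\cap\kappa=j(u_\zeta)\cap\kappa=u_\zeta$. Hence
$q(j(\zeta))=(s_\zeta,X\cap\lambda^+)$. Clearly $s\subseteq s_\zeta$
and $j''E\subseteq X\cap\lambda^+$. Suppose that $i\in E$,
$\xi\notin\dom s$ and $s_\zeta(\xi)=1$. Then some $r\in g_\zeta$
forces $\xi\in\dot A_{\zeta,i}$. So $j(r)$ forces
$\xi\in j(\dot A_{\zeta,i})$, and by the induction hypothesis so does
$q\restrict j(\zeta)$.
\end{proof}

Thus $j''g_\beta\subseteq g'$, and $j$ lifts again to
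$j:H[G][g_\beta]\to H'[G'][g']$. The forcing from $W$ to $W'$ is
${\leq}\kappa$-closed, so $H_{\kappa^+}^W=H_{\kappa^+}^{W'}$. Hence
$j$ restricts to an elementary embedding from $H_{\kappa^+}^{W'}$ to
$H_{\lambda^+}^{W'}$.

In $W'$, consider the tree of finite sequences
$\la(M_0,j_0),\ldots,(M_n,j_n)\ra$ such that
\begin{itemize}
\item[(1)] each $M_k\prec H_{\kappa^+}$ is a weak $\kappa$-model, and
$A\in M_0$,
\item[(2)] each $j_k:M_k\to H_{\lambda^+}$ is elementary with critical
point $\kappa$,
\item[(3)] for $k<n$, we have $j_k\subseteq j_{k+1}$, and $M_{k+1}$
contains $M_k$ and the $M_k$-ultrafilter $U_k$ derived from $j_k$.
\end{itemize}
If $M\in W'$ is a weak $\kappa$-model, then $j\restrict M\in W'$,
because $j(e(\xi))=j(e)(\xi)$ for any surjection $e:\kappa\to M$ in
$W'$. So restrictions of $j$ provide an infinite branch in $W'[K]$. By
the absoluteness of well-foundedness, the tree has an infinite branch
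in $W'$. For this branch let $M=\bigcup_kM_k$ and $U=\bigcup_kU_k$. By
(3), $U$ is a weakly amenable $M$-ultrafilter. Its ultrapower embeds
into $H_{\lambda^+}$ and so is well-founded. The ultrapower map is
therefore $\kappa$-powerset preserving. Since $M$ and $U$ have
hereditary size $\kappa$, they lie in $W\subseteq V[G][g]$.
\end{proof}
Applying Theorem \ref{th:weak} in $L$ gives Theorem \ref{th:main}(4).
It remains to prove part (5).

\begin{proposition}
If the {\rm GCH} holds and $\kappa$ is $\kappa^+$-supercompact, then
in some forcing extension $\kappa$ is Ramsey and
$\pk=\bk=\kappa^{++}$.
\end{proposition}
\begin{proof}
Let $G$ be generic for the Easton support iteration of
$\Col(\alpha,\alpha^+)$ at inaccessible $\alpha<\kappa$. If $h$ is
$V[G]$-generic for $\Col(\kappa,\kappa^+)$, then $\kappa$ is
measurable in $V[G][h]$, by Silver's lifting argument (see
\cite{Cum10}). Indeed, let $j:V\to M$ be a $\kappa^+$-supercompactness
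ultrapower. From the point of view of $V[G][h]$, the model $M[G][h]$
is closed under $\kappa$-sequences, and the rest of the image forcing
is ${\leq}\kappa$-closed and has only $\kappa^+$ dense sets in
$M[G][h]$. So a generic for it containing the master condition
$\bigcup j''h$ can be built in $V[G][h]$.

Over $V[G]$, force with a ${<}\kappa$-support iteration $\Q$ of length
$\kappa^{++}$ that alternates localization forcing with Mathias
forcings chosen by bookkeeping. It is ${<}\kappa$-closed. The
conditions whose stems are decided are dense, so it is
$\kappa^+$-c.c.\ as before. It forces $\pk=\bk=\kappa^{++}$. Any
coloring $f:[\kappa]^{<\omega}\to2$ in the extension is added by a
proper initial segment $\Q_\beta$, which we may take to have size
$\kappa^+$. By the absorption theorem for collapses
\cite[Section 14]{Cum10}, the product
$\Q_\beta\times\Col(\kappa,\kappa^+)$ is equivalent to
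$\Col(\kappa,\kappa^+)$. So $f$ acquires a homogeneous set of size
$\kappa$ in a ${<}\kappa$-closed extension of $V[G]^{\Q_\beta}$. A
descending $\kappa$-sequence of conditions deciding the successive
elements of that set yields a homogeneous set of size $\kappa$ in
$V[G]^{\Q_\beta}$.
\end{proof}

Between the weakly Ramsey and the Ramsey cardinals lie the
$\alpha$-iterable cardinals of \cite{Git11} and \cite{GW11}, for
$1\leq\alpha\leq\omega_1$. By Theorem \ref{th:main}(1) and (4), the
strength of $\pk>\kappa^+$ jumps somewhere in this interval. The proof
of Lemma \ref{sub:ladder} needs an actual ordinal in the intersection
of countably many sets, and iterability alone does not provide one.
\begin{question}
If $\kappa$ is $\omega_1$-iterable and $\pk>\kappa^+$, must there be
an inner model with a Woodin cardinal?
\end{question}

\end{document}
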